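\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Proposition}[section]
\newtheorem{Thm}[thm]{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Com}{Com^{cs}\text{-}\mathcal C}
\newcommand{\Cart}{Com^{cs}_c\text{-}\mathcal C}
\newcommand{\Mod}{Mod\text{-}}
\newcommand{\ModL}{Mod_L\text{-}}
\newcommand{\lra}{\longrightarrow}

\title{Classification of categories of cartesian comodules over coalgebra representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the nonzero categories that occur as cartesian cis-comodules over a coflat representation of a small category in coalgebras over a field. They are exactly the categories of left exact functors on those extension closed subcategories of algebraic triangulated categories that have a nonzero exact functor to finite dimensional vector spaces. In particular, each is the heart of a compactly generated $t$-structure. For semiperfect coalgebras, where Balodi, Banerjee and Ray proved the Grothendieck property over posets, we obtain exactly the module categories with a nonzero pointwise finite dimensional module. One poset with 17 elements suffices in all cases. Quasi-coherent sheaves on every quasi-projective scheme occur. We also construct a locally finitely presentable Grothendieck category that is not the heart of any compactly generated $t$-structure.
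\end{abstract}

\medskip
MSC(2020) Subject Classification: 16T15, 18E10, 18G80

\tableofcontents

\section{Introduction}

Our aim is to find all the categories that can be obtained by gluing comodule categories along coflat morphisms of coalgebras. The model for such gluing is the category of quasi-coherent sheaves on a scheme, which is assembled from module categories along flat ring maps. Estrada and Virili \cite{EV} extended this picture to cartesian modules over flat representations of small categories, and showed that these form Grothendieck categories.

\smallskip
The coalgebraic theory is due to Balodi, Banerjee and Ray \cite{BBR}. To a functor $\mathcal C:\mathscr X\lra Coalg$ with values in coalgebras over a field $K$, they attach a category $\Com$ of cis-comodules and a subcategory $\Cart$ of cartesian objects. Their main result on the latter \cite[Theorem 4.8]{BBR} says that $\Cart$ is a Grothendieck category when $\mathscr X$ is a poset, $\mathcal C$ is coflat and all the coalgebras are semiperfect. Di, Li, Liang and Yu \cite{DLLY} have since treated the analogue of $\Com$ for general diagrams of Grothendieck categories. For cartesian objects, the assumptions that $\mathscr X$ is a poset and that the coalgebras are semiperfect can be removed by the theory of limits of locally presentable categories, due to Ulmer and Bird \cite{Bird} (see Positselski \cite{Pos} for a recent account). One finds that $\Cart$ is a locally finitely presentable Grothendieck category whenever $\mathcal C$ is coflat. We regard this as known and recall a proof in Section 2. We will strengthen this conclusion until it has a converse.

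\smallskip
Under the hypotheses of \cite[Theorem 4.8]{BBR}, the answer is as follows. Let $Vect$ be the category of $K$-vector spaces and $vect$ that of finite dimensional ones. A nonzero category is equivalent to $\Cart$ for a coflat and semiperfect $\mathcal C$ if and only if it is the category of modules over a small $K$-linear category that has a nonzero $K$-linear functor to $vect$. For arbitrary coflat representations, modules must be replaced by left exact functors. A nonzero category occurs if and only if it is the category of left exact functors on an extension closed subcategory $\mathcal P$ of the derived category of a dg category, where $\mathcal P$ has a nonzero exact functor to $vect$. In both cases, the index category can be taken to be one fixed poset $\mathscr X_{17}$ with 17 elements. This is our main result (see Theorem \ref{main}).

\smallskip
The classification takes a simpler form if we allow an extra direct factor $Vect$ (see Theorem \ref{stable}). Arbitrary representations then give all locally finitely presentable $K$-linear categories. Coflat representations give all hearts of compactly generated $t$-structures on derived categories of dg categories, and those that are also semiperfect give all module categories. We also show that the analogy with sheaves proposed in \cite{BBR} can be made literal. For any quasi-projective $K$-scheme $Y$, the category $QCoh(Y)$ is itself of the form $\Cart$ with $\mathcal C$ coflat. The coalgebras can be chosen semiperfect precisely when $Y$ is affine (see Corollary \ref{qcoh}).

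\smallskip
By a theorem of Saor\'in and \v S\v tov\'i\v cek \cite[Theorem 8.31]{SS}, the heart of a compactly generated $t$-structure is a locally finitely presentable Grothendieck category. In the last section, we show that the converse is false (see Theorem \ref{counter}). Hence our conclusion for coflat representations is strictly stronger than the one given by the general theory of limits.

\smallskip
The representations are constructed by descent along a groupoid, combined with Tannakian reconstruction \cite{JS} and the twisted complexes of Bondal and Kapranov \cite{BK}. The idea of describing filtered objects by an abelian category of twisted complexes, with further data recovering the missing morphisms, appears in the work of Koenig, K\"ulshammer and Ovsienko \cite{KKO}. Our description of $QCoh(Y)$ differs from that of Kontsevich and Rosenberg \cite{KR}, which uses a coring over the coordinate ring of an affine cover. Here all coalgebras are over $K$.

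\section{Cartesian cis-comodules over arbitrary representations}

We fix a field $K$. Apart from index categories and $Coalg$, all categories, functors and equivalences are $K$-linear unless stated otherwise. For an essentially small category $\mathcal R$, we write $\Mod\mathcal R$ for the category of functors $\mathcal R^{op}\lra Vect$. Locally finitely presentable categories are cocomplete, as in \cite{AR}.

\smallskip
For a coalgebra $C$, let $\mathbf M^C$ be the category of right $C$-comodules and $\mathbf m^C$ the subcategory of finite dimensional ones. Every comodule is the directed union of its finite dimensional subcomodules. A morphism $\alpha:C\lra D$ gives the corestriction $\alpha^*:\mathbf M^C\lra\mathbf M^D$ and its right adjoint $\alpha_*=\_\_\square_DC$. We say that $\alpha$ is coflat if $\alpha_*$ is exact. We say that $C$ is (right) semiperfect if $\mathbf M^C$ has enough projectives. In that case, $\mathbf M^C$ is generated by finite dimensional projectives (see \cite[Corollary 2.4.21]{DNR}).

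\begin{defn} (see \cite{BBR}) A representation of a small category $\mathscr X$ is a functor $\mathcal C:\mathscr X\lra Coalg$. It is coflat if every $\mathcal C_\alpha$ is coflat, and semiperfect if every $\mathcal C_x$ is semiperfect.

\smallskip
A cis-comodule $\mathcal M$ consists of objects $\mathcal M_x\in\mathbf M^{\mathcal C_x}$ and morphisms $\mathcal M_\alpha:\mathcal M_x\lra\alpha_*\mathcal M_y$ for $\alpha\in\mathscr X(x,y)$, such that $\mathcal M_{id}=id$ and $\mathcal M_{\beta\alpha}=\alpha_*(\mathcal M_\beta)\circ\mathcal M_\alpha$. It is cartesian if all $\mathcal M_\alpha$ are invertible. These form categories $\Cart\subseteq\Com$.
\end{defn}

We use this definition whether or not $\mathcal C$ is coflat or semiperfect. The isomorphisms $\mathcal C_x\cong\mathcal C_y\square_{\mathcal C_y}\mathcal C_x$ make $\mathcal C$ itself a cartesian cis-comodule. Each $\mathcal C_x$ is injective in $\mathbf M^{\mathcal C_x}$, and $Hom(V,\mathcal C_x)\cong V^*$.

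\smallskip
The structure maps can also be written as $\alpha^*\mathcal M_x\lra\mathcal M_y$. Since $\alpha^*$ is exact and preserves colimits, kernels and colimits in $\Com$ are computed pointwise. The evaluation $ev_x:\Com\lra\mathbf M^{\mathcal C_x}$ has an exact left adjoint $ex_x$, with
\begin{equation*}
ex_x(V)_y=\bigoplus_{\alpha\in\mathscr X(x,y)}\alpha^*V.
\end{equation*}
Thus $\Com$ is a Grothendieck category with finitely presentable generators $ex_x(V)$, $V\in\mathbf m^{\mathcal C_x}$ (compare \cite{DLLY}). For $\alpha\in\mathscr X(x,y)$, the transformation $ev_x\lra\alpha_*ev_y$ corresponds to a transformation of left adjoints
\begin{equation}\label{phi}
\phi_{\alpha,V}:ex_y(\alpha^*V)\lra ex_x(V),\qquad Hom(\phi_{\alpha,V},\mathcal M)\cong Hom(V,\mathcal M_\alpha).
\end{equation}

\begin{thm}\label{formal}
Let $\mathcal C$ be a representation of a small category.
\begin{itemize}
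\item[(1)] The category $\Cart$ is locally finitely presentable, and its inclusion in $\Com$ has a left adjoint $r$.
\item[(2)] If $\mathcal C$ is coflat, then $\Cart$ is a Grothendieck category with pointwise kernels and colimits.
\item[(3)] If $\mathcal C$ is coflat and semiperfect, then $\Cart\simeq\Mod\mathcal R$ for a small category $\mathcal R$. If $\Cart\ne0$, there is a nonzero functor $\mathcal R\lra vect$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{phi}, $\mathcal M$ is cartesian if and only if $Hom(\phi_{\alpha,V},\mathcal M)$ is bijective for all $\alpha$ and all finite dimensional $V$. In a locally finitely presentable category, the objects orthogonal to a set of morphisms between finitely presentable objects form a reflective, locally finitely presentable subcategory closed under filtered colimits \cite[Theorem 1.39]{AR}. This gives (1). If each $\alpha_*$ is exact, cartesian objects are also closed under kernels and cokernels, which gives (2).

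\smallskip
For (3), let $\mathcal R$ be the full subcategory on the objects $r(ex_x(P))$, where $P$ runs through representatives of the finite dimensional projective $\mathcal C_x$-comodules. These represent the functors $\mathcal M\mapsto Hom(P,\mathcal M_x)$, which are exact, jointly faithful and preserve direct sums. Hence they are small projective generators, and Freyd's theorem \cite[Theorem 3.1]{Mit} gives $\Cart\simeq\Mod\mathcal R$. The functor $Hom(\_\_,\mathcal C)^*$ sends $r(ex_x(P))$ to the vector space $P$.
\end{proof}

\section{Coflat representations and hearts of $t$-structures}

\subsection{Left exact functors on extension categories}

For a small dg category $\mathcal B$, we denote by $D(\mathcal B)$ the derived category of right dg $\mathcal B$-modules.

\begin{defn}
An extension category is an essentially small full subcategory $\mathcal P$ of a triangulated category that contains $0$ and is closed under extensions. It is algebraic if the ambient category is some $D(\mathcal B)$. A conflation is a sequence $Z\lra Y\lra X$ in $\mathcal P$ that is part of a distinguished triangle. We then call $Y\lra X$ a deflation.

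\smallskip
We let $Lex(\mathcal P)\subseteq\Mod\mathcal P$ be the full subcategory of those $N$ for which $0\lra N(X)\lra N(Y)\lra N(Z)$ is exact for every conflation. A functor $\mathcal P\lra vect$ is exact if it sends conflations to short exact sequences.
\end{defn}

These are the basic examples of the extriangulated categories of Nakaoka and Palu \cite{NP}. Deflations are closed under composition by the octahedral axiom.

\begin{defn}\label{site}
Let $\mathcal T$ be a triangulated category with a $t$-structure whose heart $\mathcal H$ is a Grothendieck category. A $t$-site is an extension category $\mathcal P\subseteq\mathcal T^{\le0}$ such that:
\begin{itemize}
\item[(S1)] $H^0X$ is finitely presentable in $\mathcal H$ for every $X\in\mathcal P$.
\item[(S2)] Every nonzero object of $\mathcal H$ receives a nonzero morphism from an object of $\mathcal P$.
\item[(S3)] Every morphism $X\lra U$ with $X\in\mathcal P$ and $U\in\mathcal T^{\le-1}$ factors through an object of $\mathcal P[1]$.
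\end{itemize}
\end{defn}

Equivalently, (S3) says that each such morphism is killed by some deflation $Y\lra X$.

\begin{lem}\label{gens}
Let $\mathcal P\subseteq\mathcal T^{\le0}$ be an extension category. The objects $X$ for which (S3) holds are closed under extensions.
\end{lem}

\begin{proof}
Let $X'\lra X\lra X''$ be a conflation whose ends satisfy (S3), and let $f:X\lra U$ with $U\in\mathcal T^{\le-1}$. The restriction of $f$ to $X'$ factors through some $Q'\lra U$ with $Q'\in\mathcal P[1]$. The cone $U'$ of this morphism lies in $\mathcal T^{\le-1}$. The composite $X\lra U\lra U'$ factors through $X''$, and hence through some $Q''\in\mathcal P[1]$. Therefore $f$ factors through the homotopy pullback $Q$ of $U\lra U'\longleftarrow Q''$. By the octahedral axiom, $Q$ is an extension of $Q''$ by $Q'$, so $Q\in\mathcal P[1]$.
\end{proof}

The next result is a Gabriel--Popescu theorem in the spirit of \cite{Low} and \cite{SS}.

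\begin{thm}\label{GP}
If $\mathcal P$ is a $t$-site, then $\Phi:M\mapsto Hom_{\mathcal T}(\_\_,M)|_{\mathcal P}$ is an equivalence $\mathcal H\simeq Lex(\mathcal P)$.
\end{thm}

\begin{proof}
Call $N\in\Mod\mathcal P$ effaceable if every element of every $N(X)$ is killed by a deflation onto $X$. Such modules are closed under subobjects, quotients, extensions and direct sums. The corresponding Gabriel quotient functor $q$ is therefore exact and preserves colimits. By (S3), $Hom(\_\_,U)|_{\mathcal P}$ is effaceable for $U\in\mathcal T^{\le-1}$.

\smallskip
An effaceable submodule of a left exact module is zero. Moreover, a morphism $\eta:N\lra N'$ in $Lex(\mathcal P)$ with $q(\eta)$ invertible is itself invertible. Indeed, it is injective by the last remark. Given $n'\in N'(X)$, choose a conflation $Z\lra Y\lra X$ and $n\in N(Y)$ with $\eta(n)=n'|_Y$. Then $n|_Z=0$ by injectivity, so $n$ comes from an element of $N(X)$, and this element maps to $n'$.

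\smallskip
The functor $\Phi$ takes values in $Lex(\mathcal P)$, since $Hom(\mathcal P[1],\mathcal H)=0$. As $\Phi(M)(X)=Hom_{\mathcal H}(H^0X,M)$, it preserves direct sums by (S1). It has a left adjoint $\Psi:\Mod\mathcal P\lra\mathcal H$, which sends $\mathcal P(\_\_,X)$ to $H^0X$. For an epimorphism $M\lra M''$ with kernel $M'$, the cokernel of $\Phi M\lra\Phi M''$ embeds in $Hom(\_\_,M'[1])$. Hence $q\Phi$ is exact and preserves colimits. In the exact sequence
\begin{equation*}
Hom(\_\_,\tau^{\le-1}X)\lra\mathcal P(\_\_,X)\lra\Phi(H^0X)\lra Hom(\_\_,(\tau^{\le-1}X)[1])
\end{equation*}
the outer terms are effaceable. Thus $q$ inverts the unit $N\lra\Phi\Psi N$ for representable $N$, and hence for all $N$. By the previous paragraph, the unit is invertible for $N\in Lex(\mathcal P)$.

\smallskip
It follows that $\Phi$ inverts each counit $\Psi\Phi M\lra M$. If $E$ is the kernel or cokernel of this counit, then $q\Phi E=0$. Hence $\Phi E=0$, and $E=0$ by (S2).
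\end{proof}

Let $\mathcal T$ have coproducts and let $\mathcal S$ be a set of compact objects. The smallest subcategory containing $\mathcal S$ and closed under $[1]$, extensions and coproducts is the aisle $\mathcal T^{\le0}$ of a $t$-structure \cite[Theorem A.1]{AJS2}. Such a $t$-structure is said to be compactly generated.

\begin{lem}\label{compact}
In this situation, the closure $\mathcal P$ of $\mathcal S\cup\{0\}$ under $[1]$ and extensions is a $t$-site.
\end{lem}

\begin{proof}
By \cite[Theorem 8.31]{SS}, the heart is a Grothendieck category in which $H^0X$ is finitely presentable for every compact $X\in\mathcal T^{\le0}$. This gives (S1). An object that receives no nonzero morphism from $\mathcal P$ lies in $\mathcal T^{\ge1}$, which gives (S2). Finally, let $\mathcal Q$ be an extension category of compact objects. Any morphism from a compact object into the closure of $\mathcal Q$ under coproducts and extensions factors through an object of $\mathcal Q$ \cite[Lemma 1.8]{Nee}. Taking $\mathcal Q=\mathcal P[1]$ gives (S3).
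\end{proof}

\subsection{The $t$-sites of a coflat representation}

We recall that every complex in a Grothendieck category $\mathcal G$ has a homotopy injective resolution. Also, the right orthogonal of a shift invariant set of objects of $D(\mathcal G)$ is a reflective triangulated subcategory (see \cite[Theorems 5.4 and 5.7]{AJS1}).

\begin{lem}\label{DG}
Let $\mathcal G$ be a Grothendieck category.
\begin{itemize}
\item[(1)] If $V\in\mathcal G$ and $U\in D^{\le-1}(\mathcal G)$, any morphism $V\lra U$ is killed by an epimorphism $W\lra V$ in $\mathcal G$.
\item[(2)] Any extension category $\mathcal P\subseteq D(\mathcal G)$ is equivalent, compatibly with triangles and shifts, to an extension category of compact objects in some $D(\mathcal B)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may take $U$ homotopy injective. The morphism is then given by a map $V\lra Z^0U=B^0U$, and we let $W=V\times_{B^0U}U^{-1}$.

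\smallskip
(2) Let $\mathcal B$ be the dg category formed by a set of homotopy injective complexes representing the objects of $\mathcal P$. On homotopy injective complexes, $I\mapsto Hom^\bullet(\_\_,I)|_{\mathcal B}$ defines a triangulated functor $D(\mathcal G)\lra D(\mathcal B)$. It sends $\mathcal P$ to representable modules, which are compact. By the Yoneda lemma, it is fully faithful on the triangulated subcategory generated by $\mathcal P$.
\end{proof}

\begin{Thm}\label{forward}
Let $\mathcal C$ be a coflat representation of a small category.
\begin{itemize}
\item[(1)] We have $\Cart\simeq Lex(\mathcal P)$ for an algebraic extension category $\mathcal P$. If $\Cart\neq0$, there is a nonzero exact functor $\mathcal P\lra vect$.
\item[(2)] The category $\Cart$ is equivalent to the heart of a compactly generated $t$-structure on some $D(\mathcal B)$.
\end{itemize}
\end{Thm}

\begin{proof}
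Let $\mathcal T\subseteq D(\Com)$ consist of the complexes with cartesian cohomology. Since $\alpha_*$ is exact, a complex $\mathcal M$ lies in $\mathcal T$ if and only if every $\mathcal M_\alpha$ is a quasi-isomorphism. A complex $Q$ of comodules is acyclic if $Hom(V,Q[n])=0$ in the derived category for all $n$ and all finite dimensional $V$, as one sees by taking $V\subseteq Z^nQ$. The adjoint pairs $(ex_x,ev_x)$ and $(\alpha^*,\alpha_*)$ consist of exact functors, so \eqref{phi} also holds in the derived categories. Consequently, $\mathcal T$ is the right orthogonal of the shifted cones of the $\phi_{\alpha,V}$ with $V$ finite dimensional. Let $\ell$ be the left adjoint of its inclusion. The standard $t$-structure restricts to $\mathcal T$, with heart $\Cart$.

\smallskip
For $V\in\mathbf m^{\mathcal C_x}$, put $X_{x,V}=\ell(ex_x(V))$. For $\mathcal M\in\mathcal T$, we have
\begin{equation}\label{corep}
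Hom_{\mathcal T}(X_{x,V},\mathcal M)\cong Hom_{D(\mathbf M^{\mathcal C_x})}(V,\mathcal M_x).
\end{equation}
This vanishes on $\mathcal T^{\ge1}$, so $X_{x,V}\in\mathcal T^{\le0}$. Let $\mathcal P$ be the extension closure of the $X_{x,V}$, and let $\mathcal P^+$ be the extension closure of the $X_{x,V}[k]$ with $k\ge0$. We claim that both are $t$-sites.

\smallskip
For $\mathcal M\in\Cart$, we have $Hom(X_{x,V},\mathcal M[n])=Ext^n(V,\mathcal M_x)$. This commutes with filtered colimits in $\mathcal M$, since it is computed by the cobar resolution $\mathcal M_x\otimes\mathcal C_x^{\otimes(\bullet+1)}$. By the five lemma, the same holds for $Hom(X,\mathcal M[n])$ for all $X\in\mathcal P^+$ and $n\in\mathbb Z$. The case $n=0$ is (S1). Condition (S2) follows from \eqref{corep}.

\smallskip
Consider a morphism $X_{x,V}\lra\mathcal U$ with $\mathcal U\in\mathcal T^{\le-1}$. By Lemma \ref{DG}(1), the corresponding morphism $V\lra\mathcal U_x$ is killed by an epimorphism $W\lra V$. We may shrink $W$ to be finite dimensional. If $V'$ is the kernel, then $X_{x,V'}\lra X_{x,W}\lra X_{x,V}$ is a conflation, and our morphism factors through $X_{x,V'}[1]$. For $k\ge1$, the object $X_{x,V}[k]$ already lies in $\mathcal P^+[1]$. Lemma \ref{gens} now gives (S3) for both $\mathcal P$ and $\mathcal P^+$.

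\smallskip
By Proposition \ref{GP}, we obtain $Lex(\mathcal P)\simeq\Cart\simeq Lex(\mathcal P^+)$. By \eqref{corep}, $Hom(X_{x,V},\mathcal C[n])$ is $V^*$ for $n=0$ and vanishes otherwise. Hence $Hom(\_\_,\mathcal C)^*$ is an exact functor $\mathcal P\lra vect$, which is nonzero if some $\mathcal C_x\ne0$. Together with Lemma \ref{DG}(2), this proves (1). The same lemma identifies $\mathcal P^+$ with an extension category of compact objects in some $D(\mathcal B)$, closed under $[1]$. By Lemma \ref{compact} and Proposition \ref{GP}, the $t$-structure that it generates has heart $Lex(\mathcal P^+)$. This proves (2).
\end{proof}

\section{Descent data and coalgebra representations of a finite poset}

We now prepare for the converse. For an essentially small abelian category $\mathbf c$, we write $Lex(\mathbf c)$ for the category of left exact functors $\mathbf c^{op}\lra Vect$. The functor $M\mapsto Hom(\_\_,M)$ is an equivalence $\mathbf M^C\simeq Lex(\mathbf m^C)$, under which $\alpha_*$ becomes composition with $\alpha^*$.

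\smallskip
We will use Tannakian reconstruction in the following form (see \cite[$\S$ 4 and $\S$ 7]{JS}). An exact faithful functor $w:\mathbf c\lra vect$ lifts to an equivalence $\mathbf c\simeq\mathbf m^C$, where $C=Coend(w)$. For any coalgebra $D$, natural $D$-comodule structures on $w$ correspond bijectively to coalgebra morphisms $C\lra D$.

\subsection{Representations arising from descent diagrams}

Let $\mathscr D$ be the category with objects $2,1,0$, generated by $p_{01},p_{02},p_{12}:2\lra1$ and $p_0,p_1:1\lra0$ subject to
\begin{equation}\label{simp}
p_0p_{01}=p_0p_{02},\qquad p_1p_{01}=p_0p_{12},\qquad p_1p_{02}=p_1p_{12}.
\end{equation}
Let $\mathscr X_{17}$ be the set of chains $x_0\to\dots\to x_n$ of non-identity morphisms in $\mathscr D$. There are $3$, $8$ and $6$ of these for $n=0,1,2$ respectively. We put $u\le v$ if $v$ is obtained from $u$ by deleting objects and composing morphisms. Taking the first object of a chain defines a functor $\iota:\mathscr X_{17}\lra\mathscr D$. It sends $u\le v$ to the morphism from $\iota u$ to $\iota v$ within the chain $u$.

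\begin{defn}
A descent diagram consists of essentially small abelian categories $\mathbf c_2,\mathbf c_1,\mathbf c_0$, exact faithful functors $p_{ij}:\mathbf c_2\lra\mathbf c_1$ and $p_i:\mathbf c_1\lra\mathbf c_0$ satisfying \eqref{simp}, an exact faithful functor $w:\mathbf c_0\lra vect$, and an isomorphism $\sigma:wp_0\lra wp_1$ with $\sigma p_{02}=\sigma p_{12}\circ\sigma p_{01}$.

\smallskip
A descent datum is an object $N\in Lex(\mathbf c_0)$ with an isomorphism $\theta:Np_1\lra Np_0$ such that $\theta p_{02}=\theta p_{01}\circ\theta p_{12}$. These form a category $Desc(\mathbf c_\bullet)$.
\end{defn}

We say that an exact functor $p:\mathbf c\lra\mathbf c'$ lifts epimorphisms if every epimorphism $W\lra pV$ is isomorphic over $pV$ to the image of an epimorphism $V'\lra V$.

\begin{thm}\label{tannaka}
For every descent diagram, there is a representation $\mathcal C$ of $\mathscr X_{17}$ with $\mathbf m^{\mathcal C_u}\simeq\mathbf c_{\iota u}$ and $\Cart\simeq Desc(\mathbf c_\bullet)$. If the five functors $p_i,p_{ij}$ lift epimorphisms, then $\mathcal C$ is coflat.
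\end{thm}

\begin{proof}
Put $w_0=w$, $w_1=wp_0$, $w_2=wp_0p_{01}$ and $\mathcal C'_x=Coend(w_x)$. For each generator $\alpha:x\lra y$ of $\mathscr D$, we choose an isomorphism $w_x\lra w_y\alpha$. We take the identity for $p_0,p_{01},p_{02}$, we take $\sigma$ for $p_1$, and we take $\sigma p_{01}$ for $p_{12}$. These respect the three relations \eqref{simp}, the last one by the condition on $\sigma$. There is a unique coalgebra morphism $\mathcal C'_\alpha:\mathcal C'_x\lra\mathcal C'_y$ making the chosen isomorphism $\mathcal C'_y$-colinear. By uniqueness, $\mathcal C'$ is a representation of $\mathscr D$. The chosen isomorphisms identify the diagram $\mathbf c_\bullet$ with the diagram of the $\mathbf m^{\mathcal C'_x}$ and their corestriction functors.

\smallskip
A cartesian cis-comodule over $\mathcal C'$ thus amounts to objects $N_x\in Lex(\mathbf c_x)$ and isomorphisms $\tau_\alpha:N_x\lra N_y\alpha$ compatible with composition. Up to canonical isomorphism, $\tau_{p_0}$ and $\tau_{p_{01}}$ are identities. The first two relations in \eqref{simp} then say that $\tau_{p_{02}}=id$ and $\tau_{p_{12}}=\tau_{p_1}p_{01}$. The third says that $(N_0,\tau_{p_1}^{-1})$ is a descent datum. Hence $Com^{cs}_c\text{-}\mathcal C'\simeq Desc(\mathbf c_\bullet)$.

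\smallskip
Put $\mathcal C=\mathcal C'\iota$, and let $\mathcal N$ be cartesian over $\mathcal C$. Each relation $u\le(\iota u)$ lies over an identity of $\mathscr D$, so we may assume that it acts as the identity on $\mathcal N$. Then every relation $u\le v$ lying over an identity acts as the identity, because $u\le v\le(\iota u)$. For a non-identity morphism $\gamma:x\lra y$, put $\mathcal M_\gamma=\mathcal N_{(\gamma)\le(y)}$. If $u\le v$ lies over $\gamma$, comparing $u\le v\le(y)$ with $u\le(\gamma)\le(y)$ gives $\mathcal N_{u\le v}=\mathcal M_\gamma$. The chains of length two show that the $\mathcal M_\gamma$ are compatible with composition. Thus $\mathcal N$ is the restriction of a cartesian $\mathcal M$ along $\iota$. A morphism $\eta$ between two such restrictions satisfies $\eta_u=\eta_{(\iota u)}$, so restriction is also fully faithful. Hence $\Cart\simeq Desc(\mathbf c_\bullet)$.

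\smallskip
Finally, suppose that $\alpha^*:\mathbf m^C\lra\mathbf m^D$ lifts epimorphisms. Let $M\lra M''$ be an epimorphism in $\mathbf M^D$ and let $V\subseteq\alpha_*M''$ be a finite dimensional subcomodule. The adjoint map $\alpha^*V\lra M''$ lifts to $M$ after composing with some epimorphism $W\lra\alpha^*V$ in $\mathbf m^D$. We may take $W=\alpha^*V'$ for an epimorphism $V'\lra V$. By adjunction, $V$ lies in the image of $\alpha_*M$. Hence $\alpha$ is coflat. Composites of coflat morphisms are coflat, which proves the last assertion.
\end{proof}

\subsection{Recovering a module from the action of isomorphisms}

Let $L:\mathbf c_0\lra\mathcal E$ be a functor from an essentially small abelian category to an additive category. We assume that every object of $\mathcal E$ is a retract of some $LV$, and we set
\begin{equation*}
\ModL\mathcal E=\{M\in\Mod\mathcal E~|~ML\in Lex(\mathbf c_0)\}.
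\end{equation*}
Let $\mathcal I(L)$ be the additive category of triples $(V_0,V_1,f)$, where $f:LV_0\lra LV_1$ is an isomorphism. Its morphisms are the pairs $(u_0,u_1)$ with $L(u_1)f=f'L(u_0)$. Let $Act(L)$ be the category of objects $N\in Lex(\mathbf c_0)$ equipped with isomorphisms $\theta_f:NV_1\lra NV_0$, natural in $(V_0,V_1,f)\in\mathcal I(L)$, such that $\theta_{gf}=\theta_f\theta_g$.

\begin{lem}\label{steinberg}
The functor $\ModL\mathcal E\lra Act(L)$ given by $N=ML$ and $\theta_f=M(f)$ is an equivalence.
\end{lem}

\begin{proof}
Modules extend uniquely to retracts, so we may assume that $L$ is the identity on objects. Let $(N,\theta)\in Act(L)$. We regard $N$ and $\theta$ as covariant with values in $Vect^{op}$, so that $\theta_{gf}=\theta_g\theta_f$. We have $\theta_{id}=id$, since it is an invertible idempotent. Naturality gives $\theta_{f\oplus g}=\theta_f\oplus\theta_g$, as well as $\theta_{Lu}=Nu$ for any isomorphism $u$ in $\mathbf c_0$.

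\smallskip
For an arbitrary morphism $f:V\lra V'$ in $\mathcal E$, consider the automorphism
\begin{equation*}
e(f)=\begin{pmatrix}1&0\\ f&1\end{pmatrix}:V\oplus V'\lra V\oplus V'.
\end{equation*}
The inclusion of $V'$ and the projection onto $V$ give morphisms $id_{V'}\lra e(f)\lra id_V$ in $\mathcal I(L)$. By naturality, $\theta_{e(f)}=e(Mf)$ for a unique morphism $Mf:NV\lra NV'$. From $e(f+g)=e(f)e(g)$, we see that $M$ is additive. From $e(Lu)=L(e(u))$, we get $M(Lu)=Nu$ for every $u$ in $\mathbf c_0$.

\smallskip
Given also $g:V'\lra V''$, the elementary automorphisms of $V\oplus V'\oplus V''$ satisfy the Steinberg relation
\begin{equation*}
e_{32}(g)\,e_{21}(f)=e_{31}(gf)\,e_{21}(f)\,e_{32}(g).
\end{equation*}
Since $\theta$ respects direct sums and permutations of summands, it sends $e_{ij}(h)$ to $e_{ij}(Mh)$. Comparing $(3,1)$-entries gives $M(gf)=M(g)M(f)$. Thus $M$ is a functor with $ML=N$. It is $K$-linear because scalars come from $\mathbf c_0$.

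\smallskip
If $f$ is invertible, we apply $\theta$ to $(1\oplus f)\,e(id_V)=e(f)\,(1\oplus f)$ and obtain $\theta_f=Mf$. Hence our functor is essentially surjective. It is clearly faithful. It is full because a transformation that commutes with the action of $e(f)$ commutes with the action of $f$.
\end{proof}

\section{Realizing categories as cartesian cis-comodules}

\subsection{Descent along semisimple categories}

Let $\mathcal I$ be an essentially small additive category and let $B$ be a set of representatives of its nonzero objects. We define a category $\mathcal I^{ss}$ as follows. An object consists of $a\in\mathcal I$, a finite dimensional $B$-graded vector space $(E_b)_{b\in B}$ and an isomorphism $\bigoplus_bE_b\otimes b\cong a$. Morphisms are the graded linear maps. Then $\mathcal I^{ss}$ is a semisimple abelian category, with an evident functor $\pi:\mathcal I^{ss}\lra\mathcal I$.

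\smallskip
The functor $\pi$ is surjective on objects and kills no nonzero object. Decompositions can be transported along isomorphisms in $\mathcal I$, so the inclusions and projections of any direct sum decomposition lie in the image of $\pi$. Any morphism $u:a\lra a'$ is the composite of the inclusion $(1,u):a\lra a\oplus a'$ of a direct summand with the projection onto $a'$. Hence every morphism of $\mathcal I$ is a composite of two morphisms in the image of $\pi$.

\begin{thm}\label{ss}
Let $L:\mathbf c_0\lra\mathcal E$ be as in Lemma \ref{steinberg}. Suppose that $\omega:\mathcal E\lra vect$ is a functor such that $\omega L$ is exact and faithful. Then $\mathbf c_0$ is part of a descent diagram with $\mathbf c_1,\mathbf c_2$ semisimple and $Desc(\mathbf c_\bullet)\simeq\ModL\mathcal E$.
\end{thm}

\begin{proof}
Put $\mathbf c_1=\mathcal I(L)^{ss}$. If $\pi a=(V_0,V_1,f)$, we set $p_ia=V_i$. Let $\mathcal J$ be the category of triples $(a_{01},a_{12},a_{02})$ of objects of $\mathbf c_1$ with
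\begin{equation*}
\pi a_{01}=(V_0,V_1,f),\qquad\pi a_{12}=(V_1,V_2,g),\qquad\pi a_{02}=(V_0,V_2,gf).
\end{equation*}
Its morphisms are the triples of morphisms that agree on each $V_i$. It is additive, since decompositions can be transported. Put $\mathbf c_2=\mathcal J^{ss}$, and let $p_{ij}$ take the component $a_{ij}$. The relations \eqref{simp} hold, and the five functors are exact because their domains are semisimple. We take $w=\omega L$ and $\sigma_a=\omega(f)$. Since $wV_0\cong wV_1$, we have $V_0=0$ if and only if $V_1=0$. So the five functors kill no nonzero object, and are therefore faithful.

\smallskip
Every object of $Act(L)$ gives a descent datum. Conversely, a descent datum $(N,\theta)$ satisfies $\theta_{a_{02}}=\theta_{a_{01}}\theta_{a_{12}}$ for every object of $\mathcal J$. If $\pi e=(V,V,id)$, the triple $(e,e,e)$ gives $\theta_e=id$. The triples $(e,a,a')$ then show that $\theta_a$ depends only on $\pi a$. The resulting isomorphisms $\theta_f$ satisfy $\theta_{gf}=\theta_f\theta_g$. They are natural for morphisms in the image of $\pi$, and hence for all morphisms of $\mathcal I(L)$. Thus $Desc(\mathbf c_\bullet)\cong Act(L)$, and Lemma \ref{steinberg} applies.
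\end{proof}

\subsection{Coflat descent along twisted complexes}

The functors in Proposition \ref{ss} need not lift epimorphisms, so the coflat case requires another construction. In this subsection, we fix an extension category $\mathcal P\subseteq D(\mathcal B)$ and a nonzero exact functor $\omega:\mathcal P\lra vect$. Let $\{X_s\}_{s\in S}$ be homotopy projective dg modules representing the objects of $\mathcal P$ on which $\omega$ is nonzero. For an $S$-graded vector space $V$, we write $X\otimes V=\bigoplus_sX_s\otimes V_s$, and we denote its differential by $d_X$.

\smallskip
We define a category $\mathbf c_0$. An object is a finite dimensional $S$-graded vector space $V$ with a degree one endomorphism $\delta$ of the graded $\mathcal B$-module $X\otimes V$, such that:
\begin{itemize}
\item[(1)] $(d_X+\delta)^2=0$.
\item[(2)] There are $S$-graded subspaces $0=V^0\subseteq\dots\subseteq V^n=V$ with $\delta(X\otimes V^k)\subseteq X\otimes V^{k-1}$.
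\end{itemize}
We denote the dg module $(X\otimes V,d_X+\delta)$ by $LV$. A morphism in $\mathbf c_0$ is an $S$-graded linear map $u$ such that $Lu=1\otimes u$ commutes with $\delta$.

\smallskip
The kernel and cokernel of $1\otimes u$ are $X\otimes Ker(u)$ and $X\otimes Coker(u)$. They inherit both $\delta$ and a filtration as in (2). Hence $\mathbf c_0$ is abelian, and $L$ sends short exact sequences to graded split exact sequences of dg modules. By (2), each $LV$ is homotopy projective and lies in $\mathcal P$. The functor $w=\omega L$ is exact. It is faithful, because a nonzero $V$ has a one dimensional subobject, which $L$ sends to some $X_s$.

\begin{lem}\label{lexL}
Every object of $\mathcal P$ is a retract of some $LV$, and $\ModL\mathcal P=Lex(\mathcal P)$.
\end{lem}

\begin{proof}
Choose $O\in\mathcal P$ with $\omega O\ne0$. For any $Y\in\mathcal P$, the object $Y\oplus O$ is isomorphic to some $X_s$, which proves the first assertion. Since $L$ sends short exact sequences to conflations, $Lex(\mathcal P)\subseteq\ModL\mathcal P$.

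\smallskip
Conversely, by adding the split conflation $O\lra O\oplus O\lra O$, we see that any conflation is a direct summand of one of the form $X_s\lra Y\lra X_{s'}$. Its connecting morphism is represented by a closed map $X_{s'}\lra X_s$ of degree one. Using this map as $\delta$ on a two dimensional $V$, we obtain a short exact sequence in $\mathbf c_0$ whose image is isomorphic to this conflation. This gives the other inclusion.
\end{proof}

Let $\mathcal E$ be the category with the same objects as $\mathbf c_0$, whose morphisms are all the morphisms of dg modules $LV\lra LV'$. Let $\mathbf c_1$ be the category $\mathcal I(L)$ for $L:\mathbf c_0\lra\mathcal E$. Let $\mathbf c_2$ be the category whose objects consist of $V_0,V_1,V_2\in\mathbf c_0$, isomorphisms of dg modules $f_{ij}:LV_i\lra LV_j$ for $i<j$, and a map of graded modules $h:LV_0\lra LV_2$ of degree $-1$ with
\begin{equation}\label{homotopy}
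f_{02}-f_{12}f_{01}=dh.
\end{equation}
Here $d$ is the differential of the Hom complex. Morphisms in $\mathbf c_2$ are the triples $(u_0,u_1,u_2)$ such that the $Lu_i$ commute with the $f_{ij}$ and with $h$.

\smallskip
Since $L$ is exact as a functor to dg modules, $f_{ij}$ and $h$ pass to kernels and cokernels. So $\mathbf c_1$ and $\mathbf c_2$ are abelian, with kernels and cokernels computed componentwise. The forgetful functors $p_i$ and $p_{ij}$ are exact and satisfy \eqref{simp}. They are faithful as in the proof of Proposition \ref{ss}. With $w=\omega L$ and $\sigma=\omega(f)$, we obtain a descent diagram, since homotopic maps are equal in $\mathcal P$.

\begin{lem}\label{lift}
The five functors $p_i,p_{ij}$ lift epimorphisms.
\end{lem}

\begin{proof}
Let $(V_0,V_1,f)\in\mathbf c_1$ and let $W_0\lra V_0$ be an epimorphism with kernel $U$. We split $W_0=U\oplus V_0$ as an $S$-graded space. The off-diagonal component of $\delta$ is then a closed map $\xi:LV_0\lra LU$ of degree one. Let $W_1=U\oplus V_1$ have off-diagonal component $\xi f^{-1}$. The filtration of $U$ followed by that of $V_1$ shows that $W_1\in\mathbf c_0$. Then $(W_0,W_1,1\oplus f)\lra(V_0,V_1,f)$ is the required lift for $p_0$. The case of $p_1$ is symmetric.

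\smallskip
Now take an object of $\mathbf c_2$ and an epimorphism $(W_i,W_j,\tilde f_{ij})\lra(V_i,V_j,f_{ij})$ in $\mathbf c_1$. By the first paragraph, we can supply the third epimorphism along with a lift of one more isomorphism. We then have epimorphisms $q_k:W_k\lra V_k$ with kernels $U_k$ for $k=0,1,2$, and invertible lifts of $f_{01}$ and of one of $f_{12},f_{02}$. These lifts restrict to isomorphisms between the corresponding $LU_k$.

\smallskip
Choose a graded section $\rho$ of $Lq_2$ and put $\tilde h=\rho\circ h\circ Lq_0$. Then $d\tilde h$ lifts $dh$ and vanishes on $LU_0$. We define the missing map by
\begin{equation*}
\tilde f_{02}=\tilde f_{12}\tilde f_{01}+d\tilde h\qquad\text{or}\qquad\tilde f_{12}=(\tilde f_{02}-d\tilde h)\tilde f_{01}^{-1}.
\end{equation*}
It is a morphism of dg modules. By \eqref{homotopy}, it lifts $f_{02}$ or $f_{12}$ respectively, and it restricts to an isomorphism on the kernels. It is therefore invertible by the five lemma. We obtain an object of $\mathbf c_2$, and $(q_0,q_1,q_2)$ is the required epimorphism.
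\end{proof}

\begin{thm}\label{converse}
There is a coflat representation $\mathcal C$ of $\mathscr X_{17}$ with $\Cart\simeq Lex(\mathcal P)$.
\end{thm}

\begin{proof}
By Proposition \ref{tannaka} and Lemma \ref{lift}, it suffices to show that $Desc(\mathbf c_\bullet)\simeq Lex(\mathcal P)$. The objects of $\mathbf c_2$ with $h=0$ say that a descent datum is an object of $Act(L)$. By Lemma \ref{steinberg}, it corresponds to some $M\in\ModL\mathcal E$. The remaining objects of $\mathbf c_2$ say exactly that $M$ agrees on homotopic isomorphisms.

\smallskip
If $f$ is null-homotopic, then $e(f)$ is homotopic to the identity, so this condition forces $M(f)=0$. Conversely, the condition holds if $M$ kills null-homotopic maps. As the $LV$ are homotopy projective, the quotient of $\mathcal E$ by null-homotopic maps is equivalent to the full subcategory of $\mathcal P$ on the objects $LV$. The result follows from Lemma \ref{lexL}.
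\end{proof}

\subsection{The classification}

\begin{Thm}\label{main}
Let $\mathcal A$ be a nonzero $K$-linear category.

\smallskip
(a) The following are equivalent.
\begin{itemize}
\item[(1)] $\mathcal A\simeq\Cart$ for a coflat representation $\mathcal C$ of a small category.
\item[(2)] $\mathcal A\simeq\Cart$ for a coflat representation $\mathcal C$ of the poset $\mathscr X_{17}$.
\item[(3)] $\mathcal A\simeq Lex(\mathcal P)$ for an algebraic extension category $\mathcal P$ that has a nonzero exact functor to $vect$.
\end{itemize}

(b) The following are equivalent.
\begin{itemize}
\item[(1)] $\mathcal A\simeq\Cart$ for a coflat and semiperfect representation $\mathcal C$ of a small category.
\item[(2)] $\mathcal A\simeq\Cart$ for a representation $\mathcal C$ of the poset $\mathscr X_{17}$ in cosemisimple coalgebras.
\item[(3)] $\mathcal A\simeq\Mod\mathcal R$ for a small $K$-linear category $\mathcal R$ that has a nonzero functor to $vect$.
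\end{itemize}
\end{Thm}

\begin{proof}
(a) Theorem \ref{forward} gives (1) $\Rightarrow$ (3), Proposition \ref{converse} gives (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is trivial.

\smallskip
(b) Proposition \ref{formal} gives (1) $\Rightarrow$ (3). Cosemisimple coalgebras are semiperfect and all morphisms between them are coflat, so (2) $\Rightarrow$ (1). Assume (3). Let $\mathcal E$ be the additive hull of $\mathcal R$ and let $\omega:\mathcal E\lra vect$ extend the given functor. Let $\{X_s\}_{s\in S}$ represent the objects of $\mathcal E$ on which $\omega$ is nonzero. We take $\mathbf c_0$ to be the category of finite dimensional $S$-graded vector spaces, with $LV=\bigoplus_sX_s\otimes V_s$. Then $\omega L$ is exact and faithful, and every object of $\mathcal E$ is a retract of some $X_s$. Since $\mathbf c_0$ is semisimple, $\ModL\mathcal E=\Mod\mathcal E\simeq\Mod\mathcal R$. Propositions \ref{ss} and \ref{tannaka} now give (2).
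\end{proof}

\begin{Thm}\label{stable}
Consider any row of the following table.
\begin{center}
\begin{tabular}{ll}
Representations & Categories\\ \hline
arbitrary & locally finitely presentable categories\\
coflat & hearts of compactly generated $t$-structures on the categories $D(\mathcal B)$\\
coflat and semiperfect & module categories $\Mod\mathcal R$
\end{tabular}
\end{center}
If $\mathcal C$ is a representation of the given type, then $\Cart$ belongs to the given class up to equivalence. Conversely, for every $\mathcal A$ in that class, there is a representation $\mathcal C$ of $\mathscr X_{17}$ of that type with $\Cart\simeq\mathcal A\times Vect$.
\end{Thm}

\begin{proof}
The first assertion is contained in Proposition \ref{formal} and Theorem \ref{forward}. For the converse in the third row, we apply Theorem \ref{main}(b) to $\mathcal R\sqcup K$. In the second row, Lemma \ref{compact} and Proposition \ref{GP} give $\mathcal A\simeq Lex(\mathcal P)$ with $\mathcal P\subseteq D(\mathcal B)$. We apply Theorem \ref{main}(a) to $\mathcal P\times vect\subseteq D(\mathcal B\sqcup K)$ and its projection to $vect$.

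\smallskip
In the first row, let $\mathcal F$ be a skeleton of the finitely presentable objects of $\mathcal A$. By the Gabriel--Ulmer theorem (see \cite[Theorem 1.46]{AR}), $\mathcal A$ is equivalent to the category of $M\in\Mod\mathcal F$ that take cokernels to kernels. The category of finite dimensional representations of the quiver $\bullet\to\bullet$ has two indecomposable projectives, with an inclusion $P_1\hookrightarrow P_0$. For each morphism $\varphi$ of $\mathcal F$, there is a right exact functor from this category to $\mathcal F$ sending the inclusion to $\varphi$. Let $\mathbf c_0$ be the direct sum of copies of this category, one for each $\varphi$, and let $L':\mathbf c_0\lra\mathcal F$ be the resulting right exact functor. Then $ML'$ is left exact if and only if $M$ takes cokernels to kernels.

\smallskip
Let $w:\mathbf c_0\lra vect$ take the total space of a representation, and put $L=(L',w):\mathbf c_0\lra\mathcal E=\mathcal F\times vect$. Every object of $\mathcal E$ is a retract of some $LV$. Since $w$ is exact, $\ModL\mathcal E\simeq\mathcal A\times Vect$. We conclude by Propositions \ref{ss} and \ref{tannaka}, taking $\omega$ to be the second projection.
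\end{proof}

\begin{rem}
\emph{The factor $Vect$ cannot be omitted in any row. A nonzero $\Cart$ always has a nonzero finite dimensional Hom space, namely $Hom(r(ex_x(V)),\mathcal C)\cong V^*$ for $0\ne V\in\mathbf m^{\mathcal C_x}$. The category of modules over the field $K(t)$ has no such Hom space.}
\end{rem}

\begin{cor}\label{qcoh}
Let $Y$ be a nonempty quasi-projective $K$-scheme. Then $QCoh(Y)\simeq\Cart$ for a coflat representation $\mathcal C$ of $\mathscr X_{17}$. There is a coflat and semiperfect representation with this property if and only if $Y$ is affine.
\end{cor}

\begin{proof}
The vector bundles form an extension category $\mathcal P\subseteq D(QCoh(Y))$. They are finitely presentable generators of $QCoh(Y)$, so (S1) and (S2) hold. Given an epimorphism $W\lra V$ onto a vector bundle, there is a vector bundle $V'$ and a map $V'\lra W$ such that $V'\lra V$ is surjective. The kernel of the latter map is again a vector bundle. Hence (S3) follows from Lemma \ref{DG}(1), and $QCoh(Y)\simeq Lex(\mathcal P)$. The fibre at a closed point is a nonzero exact functor $\mathcal P\lra vect$. The first assertion follows from Lemma \ref{DG}(2) and Theorem \ref{main}(a).

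\smallskip
If $Y$ is affine, Theorem \ref{main}(b) applies to its coordinate ring. Conversely, $\Cart$ has enough projectives when $\mathcal C$ is coflat and semiperfect. By the main theorem of Kanda \cite{Kan}, a noetherian scheme $Y$ with an ample family of line bundles is affine if $QCoh(Y)$ has enough projectives.
\end{proof}

\section{A locally finitely presentable Grothendieck category that is not a heart}

In this last section, we show that the hearts in Theorem \ref{stable} cannot be replaced by all locally finitely presentable Grothendieck categories.

\smallskip
Fix an uncountable set $I$. We define a category $\mathcal A_I$. An object $A$ consists of a vector space $A^0$, two $K[t]$-modules $A^1,A^2$ on which $t$ acts locally nilpotently, a linear map $a:A^0\lra A^1$, and $K[t]$-linear maps $y_i:A^1\lra A^2$ such that
\begin{equation*}
y_ia=0\qquad\text{for all }i\in I.
\end{equation*}
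Morphisms are triples of maps commuting with $t$, $a$ and the $y_i$. Put $R_n=K[t]/(t^n)$ for $n\ge0$. For $J\subseteq I$, we consider the objects
\begin{equation*}
G_n=(K,R_n,0),\qquad F_n^J=(0,R_n,R_n^{(I\setminus J)}),\qquad E_n=(0,0,R_n).
\end{equation*}
In $G_n$, we set $a(1)=1$. In $F_n^J$, the map $y_i$ is the $i$-th inclusion for $i\notin J$ and is zero for $i\in J$.

\begin{lem}\label{AI}
The category $\mathcal A_I$ is a locally finitely presentable Grothendieck category. If $A\in\mathcal A_I$ is finitely presentable, then $t^mA^1=0$ for some $m$.
\end{lem}

\begin{proof}
Kernels and colimits are computed componentwise, so $\mathcal A_I$ is abelian with exact filtered colimits. The objects $G_n$, $F_n^\emptyset$ and $E_n$ represent the functors
\begin{equation*}
A\mapsto Ker(t^na),\qquad A\mapsto Ker(t^n|_{A^1}),\qquad A\mapsto Ker(t^n|_{A^2}).
\end{equation*}
These commute with filtered colimits, and they are jointly faithful by local nilpotence. Hence these objects are finitely presentable generators. Any finitely presentable object is a quotient of a finite direct sum of them.
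\end{proof}

Definition \ref{site}, Lemma \ref{compact} and the proof below do not need the triangulated category to be $K$-linear.

\begin{Thm}\label{counter}
The category $\mathcal A_I$ is not equivalent to a direct factor of the heart of a compactly generated $t$-structure on any triangulated category with coproducts. In particular, neither $\mathcal A_I$ nor $\mathcal A_I\times Vect$ is equivalent to $\Cart$ for a coflat representation $\mathcal C$.
\end{Thm}

\begin{proof}
Suppose that $\mathcal A_I$ is a direct factor of such a heart. Let $\mathcal P$ be the $t$-site of Lemma \ref{compact}. We write $HX$ for the component of $H^0X$ in $\mathcal A_I$. Then $H$ is cohomological, and $HX$ is finitely presentable for $X\in\mathcal P$.

\smallskip
By (S2), there is a nonzero morphism $g_0:X_0\lra G_0$ with $X_0\in\mathcal P$. Since $G_0=(K,0,0)$ is simple, $HX_0\lra G_0$ is an epimorphism. The obstruction to lifting a morphism $g_n:X_n\lra G_n$ along the epimorphism $G_{n+1}\lra G_n$ is a morphism from $X_n$ into $\mathcal T^{\le-1}$. By (S3), we therefore obtain deflations $X_{n+1}\lra X_n$ and compatible morphisms $g_n:X_n\lra G_n$ for all $n$.

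\smallskip
We complete the composite deflations to conflations $Z_n\lra X_n\lra X_0$. We then extend the maps $X_{n+1}\lra X_n$ to morphisms of triangles that are the identity on $X_0$. With $T=H(X_0[-1])$, this gives an inverse system of exact sequences
\begin{equation}\label{tower}
T\lra HZ_n\lra HX_n\lra HX_0\lra0
\end{equation}
whose transition maps on $T$ and $HX_0$ are identities. The $g_n$ induce compatible morphisms
\begin{equation*}
\nu_n:HZ_n\lra Ker(G_n\lra G_0)=F_n^I=\varinjlim_{J\subseteq I\text{ finite}}F_n^J.
\end{equation*}
Each $HZ_n$ is finitely presentable. Hence each $\nu_n$ lifts to some $F_n^J$ with $J$ finite, and the lifts of $\nu_n$ and $\nu_{n+1}$ become compatible after passing to a larger finite set. Taking the union of all these finite sets, we get a countable $J$ and a compatible family of lifts $HZ_n\lra F_n^J$.

\smallskip
Choose $i\in I\setminus J$. Projecting onto the $i$-th summand, we obtain compatible $K[t]$-linear maps $\psi_n:(HZ_n)^2\lra R_n$ with
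\begin{equation}\label{psi}
\psi_n(y_iz)=\nu_n(z)\qquad\text{for all }z\in(HZ_n)^1.
\end{equation}
Together with \eqref{tower}, they define a $K[t]$-linear map $T^2\lra\varprojlim R_n=K[[t]]$. This map is zero, because $t$ is locally nilpotent on $T^2$. Thus every $\psi_n$ vanishes on the kernel of $(HZ_n)^2\lra(HX_n)^2$.

\smallskip
By Lemma \ref{AI}, we can choose $m$ with $t^m(HX_0)^1=0$. Put $n=m+1$. Since $HX_n\lra HX_0\lra G_0$ is an epimorphism, there is $u\in(HX_n)^0$ with $g_n(u)=1$. The element $t^mau$ maps to zero in $HX_0$, so it is the image of some $z\in(HZ_n)^1$. We have $\nu_n(z)=g_n(t^mau)=t^m$, which is nonzero in $R_{m+1}$. On the other hand, $y_iz$ maps to $t^my_iau=0$ in $HX_n$, so $\psi_n(y_iz)=0$. This contradicts \eqref{psi}. The last assertion follows from Theorem \ref{forward}(2).
\end{proof}

\end{document}
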